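\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator\con{Con}
\DeclareMathOperator\im{im}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\nul{null}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\gl{GL}
\DeclareMathOperator\SL{SL}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\rt}{\mathrel{\theta}}
\newcommand{\rk}{\mathrel{\kappa}}
\newcommand{\rn}{\mathrel{\nu}}

\begin{document}
\title[Congruences on Arbitrary Products of Monoids]{Congruences on Arbitrary Direct Products of Transformation and Linear Monoids}
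\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Bentz and Gomes determined the congruences of a direct product of two finite monoids of full, partial or injective partial transformations, and the principal congruences of a product of two matrix monoids.

We determine all congruences of every direct product of monoids of these four kinds. The number of factors may be infinite, the kinds may be mixed, the underlying sets and vector spaces may have any cardinality or dimension, and each linear factor may have its own division ring. A congruence corresponds to a unique choice, for each rank, of a set of admissible distances and a normal subgroup, subject to five conditions.

For finitely many factors of finite degree the conditions become three rules comparing adjacent ranks. We close with a description of the normal subgroups involved, when the division rings are fields, and with some problems.
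\end{abstract}

\maketitle

\section{Introduction}

For a set $X$, write $\T_X$, $\PT_X$ and $\In_X$ for the monoids of full, partial and injective partial transformations of $X$. For a vector space $V$, write $\End(V)$ for the monoid of its linear transformations. The congruences of the first three monoids go back to Malcev \cite{Malcev}, Sutov \cite{Sutov} and Liber \cite{Liber}, and those of the matrix monoids to Malcev \cite{Malcev2}. More recent work treats diagram monoids, finite \cite{EMRT} and infinite \cite{ERinf}, and gives a general theory for stable regular monoids and categories whose ideals form a chain \cite{ER}. Direct products lie outside that theory, since their ideals do not form a chain.

The closest earlier work is that of Ara\'ujo, Bentz and Gomes \cite{ABG}. Their main theorem \cite[Theorem 4.11 and Observation 4.12]{ABG} lists the congruences of a product of two finite transformation monoids of the above kinds, by means of nine types of blocks of $\Dg$-classes and eleven conditions. They also find the principal congruences of a product of two matrix monoids over one field. They indicate that their methods extend to finitely many finite-degree factors at the cost of very long statements, but formulate no such theorem. We know of no classification for infinitely many factors, or for products with factors of infinite degree.

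Here we classify the congruences of
\[
P=\prod_{i\in I}Q_i ,
\]
where $I$ is any set and each $Q_i$ is $\T_{X_i}$, $\PT_{X_i}$ or $\In_{X_i}$ for any set $X_i$, or $\End(X_i)$ for any vector space $X_i$ over any division ring (Theorem \ref{main}). An element $a\in P$ has a vector of ranks $|a|$, and two elements have a vector of distances $d(a,b)=(\rank(a_i-b_i))_{i\in I}$. We show that every congruence has the form
\[
a\rt b\iff K_{|a|}=K_{|b|}\ \text{ and }\ d(ag,b)\in K_{|a|}\ \text{ for some } g\in N_{|a|}.
\]
In this formula $K_r$ is a set of vectors of cardinals, and $N_r$ is a normal subgroup of the maximal subgroup of rank $r$, acting on the image of $a$. The families $(K_r,N_r)$ satisfying the five conditions of Definition \ref{system} correspond bijectively to the congruences. The special case of finitely many factors of finite degree (Theorem \ref{finite}) already covers the products in the main theorem of \cite{ABG}, and gives all congruences of products of matrix monoids.

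The method of \cite{ABG} starts from the congruences of one factor and changes one coordinate at a time. In an infinite product all coordinates have to be changed together, in a bounded number of steps, and new congruences appear as a result (Observation \ref{example}). We therefore argue by rank estimates with absolute constants. The proof does not use the classification for one factor, a case for which we claim no novelty.

Several ingredients have earlier sources. For transformations, $d$ agrees up to a constant factor with Malcev's difference rank (see \cite[Section 10.8]{CP}). The distance from the scalars is the unnormalized Jordan length of \cite{ST}. The relation $\nu$ below is the usual one attached to normal subgroups, as in \cite{EMRT}, and the passage from monoids to categories is in the spirit of \cite{ER}.

Section \ref{s:pre} sets up a common language for the four kinds of factor. In Section \ref{s:systems} we construct the congruences, and in Section \ref{s:all} we prove that there are no others. Section \ref{s:finite} treats finite products. The Appendix describes the normal subgroups that serve as parameters when the division rings are fields, and Section \ref{s:problems} lists some problems.

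\section{Preliminaries}\label{s:pre}

Maps act on the right, vector spaces are left vector spaces, and we use the axiom of choice freely. Trivial factors of $P$ can be discarded, so we assume that there are none.

Fix for the moment one factor $Q_i$. A \emph{part} is a subset of $X_i$, or a subspace in the linear case, and its \emph{size} $|A|$ is its cardinality or dimension. We write $0$ for the empty set or the zero space, and $\oplus$ for a disjoint union or a direct sum. A set is regarded as its own basis. For parts $A$ and $B$, let $|A:B|$ be the size of a complement of $A\cap B$ in $A$.

An \emph{object} is a part, required to be non-empty if $Q_i=\T_{X_i}$. A \emph{morphism} between objects is a map of the same kind as the elements of $Q_i$, and an \emph{embedding} is an injective morphism that is defined everywhere. Every embedding $j$ has a retraction $p$, and every surjection $p$ has a section $j$; in both cases this means $jp=1$. To \emph{erase} a morphism $A\oplus C\to X_i$ on $C$ is to keep it on $A$ and to make it zero or undefined on $C$. If $Q_i=\T_{X_i}$, we instead send $C$ to a point of $X_i$ chosen once and for all.

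We also regard a partial map of sets as a linear map between the rational vector spaces that have these sets as bases, an undefined value being read as $0$. Differences of morphisms, the kernel $\ker u$ and its dimension $\nul u$ always refer to this linear map. Its rank is $|u|=|\im u|$. The \emph{scalars} are the non-zero central elements of the division ring in the linear case; otherwise $1$ is the only scalar. For morphisms $u,v\colon A\to B$ and an endomorphism $f$ of $A$, put
\[
d(u,v)=\rank(u-v),\qquad \|f\|=\min\{d(f,\lambda)\mid \lambda\text{ a scalar}\}.
\]
Note that $\|f\|\le|A|$.

\begin{lem}\label{basic}
Let $u,v\colon A\to B$ be morphisms.
\begin{enumerate}
\item The function $d$ satisfies the triangle inequality, and composition with a morphism increases neither ranks nor distances.
\item We have $|\im u:\im v|\le d(u,v)$, and hence $|u|\le|v|+d(u,v)$.
\item If $u$ and $v$ agree on a part $A'\subseteq A$, then $d(u,v)\le|A:A'|$.
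\item There is an endomorphism $q$ of $B$ such that $uq=vq$ and $q$ fixes pointwise a part $B'$ with $|B:B'|\le 2d(u,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (1)--(3) are linear algebra. In the linear case of (4), take a projection with kernel $\im(u-v)$. For sets, $\im(u-v)$ has a basis of vectors $xu-xv$, each involving at most two points. So the set $W$ of points involved in $\im(u-v)$ has size at most $2d(u,v)$. Let $q$ fix $B\setminus W$ pointwise and be undefined on $W$, or constant on $W$ if $Q_i=\T_{X_i}$.
\end{proof}

The next lemma says that a map far from the scalars either has a large kernel or moves a large part off itself.

\begin{lem}\label{displace}
Let $f$ be an endomorphism of an object $B$ with $|B|\ge2$. There is a part $Y\subseteq B$ on which $f$ is defined and injective, such that $Y\cap Yf=0$ and
\[
\|f\|\le 4|Y|+\nul f .
\]
\end{lem}
\begin{proof}
By Zorn's lemma, choose $Y$ maximal subject to the requirements other than the inequality. Put $U=Y\oplus Yf$.

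Suppose that $B$ is a set. Let $M$ consist of the points at which $f$ is undefined or takes a value in $U$, so that $|M|\le|U|+\nul f$. A point outside $U\cup M$ is fixed by $f$, since otherwise it could be added to $Y$. Hence $d(f,1)\le2|U|+\nul f$, as required.

Suppose that $B$ is a vector space, and write $B=U\oplus V$. If $|V|\le1$, then $Y\ne0$ and $\|f\|\le|B|\le3|Y|$. Let $|V|\ge2$. By maximality, $vf\in U+\langle v\rangle$ for all $v\in V$. Thus $f$, followed by the projection onto $V$, sends every vector of $V$ to a multiple of itself. It therefore acts on $V$ as a central element $\lambda$ of the division ring. Now $V(f-\lambda)\subseteq U$, so $\rank(f-\lambda)\le2|U|=4|Y|$. If $\lambda\ne0$ we are done. If $\lambda=0$, then $\|f\|\le|B|=|f|+\nul f\le4|Y|+\nul f$.
\end{proof}

From now on, parts, objects and morphisms are families indexed by $I$, and all the notions above are taken coordinatewise. Thus $P$ is the endomorphism monoid of the object $X=(X_i)_{i\in I}$, whose size we denote by $n=(n_i)_{i\in I}$. Sizes, ranks and distances belong to the set
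\[
\mathcal C=\{(k_i)_{i\in I}\mid \text{each $k_i$ is a cardinal, finite or at most } n_i\}.
\]
It carries the coordinatewise order, sum and minimum $\wedge$. Lemma \ref{basic} remains valid as stated.

Let $R$ be the set of sizes of objects, which is also the set of ranks of elements of $P$. For $r\in R$, let $r^\infty$ be obtained by replacing the finite entries of $r$ by $0$; then $r=r+r^\infty$. Let $G_r=\prod_iG_{i,r_i}$ be the automorphism group of an object of size $r$. Each $G_{i,r_i}$ is a symmetric or general linear group of degree $r_i$. A normal subgroup $N_r\unlhd G_r$ determines a normal subgroup $N_A\unlhd\Aut A$ for each object $A$ of size $r$, independently of the isomorphism used to transport it.

Every object is a retract of $X$. So a congruence $\theta$ on $P$ extends in exactly one way to an equivalence between parallel morphisms that is compatible with composition: for $u,v\colon A\to B$,
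\[
u\rt v\iff xuy\rt xvy\ \text{ for all } x\colon X\to A\text{ and } y\colon B\to X .
\]
We identify $\theta$ with this extension. Modulo $\theta$, surjections can be cancelled on the left and embeddings on the right.

\section{Congruences defined by systems}\label{s:systems}

We begin with the parameters of the classification.

\begin{df}
A \emph{scale} is a non-empty subset $K\subseteq\mathcal C$ that is closed downwards and under sums. For $r\in R$, it is an \emph{$r$-scale} if moreover $k\wedge r\in K$ implies $k\in K$.

If $A\subseteq B$ are objects and $g\in\Aut B$, a \emph{truncation} of $g$ to $A$ is an automorphism of $A$ that agrees with $g$ on $A\cap Ag^{-1}$.
\end{df}

\begin{df}\label{system}
A \emph{system} is a family $(K_r,N_r)_{r\in R}$, where $K_r$ is an $r$-scale and $N_r\unlhd G_r$, with the following properties. Whenever $A$ and $B=A\oplus C$ are objects, with $|B|=r$, $|A|=s$ and $|C|=k$,
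\begin{enumerate}
\item[(S1)] $K_r\subseteq K_s$, with equality if $k\in K_r$;
\item[(S2)] $N_B$ contains every $g\in\Aut B$ with $d(g,1)\in K_r$;
\item[(S3)] $k\wedge\|g\|\in K_s$ for all $g\in N_B$;
\item[(S4)] $N_A$ contains all truncations to $A$ of elements of $N_B$;
\item[(S5)] if $k\in K_r$, then $h\oplus1_C\in N_B$ for all $h\in N_A$.
\end{enumerate}
\end{df}

Fix a system for the rest of this section. For parallel morphisms $u$ and $v$ define
\begin{align*}
u\rk v&\iff d(u,v)\in K_{|u|}\cap K_{|v|},\\
u\rn v&\iff v=ug\ \text{ for some } g\in N_{\im u}.
\end{align*}
Here $ug$ is $u$ followed by $g$, with the codomain of $u$. Clearly $\nu$ is an equivalence. If $|v|\le|u|$, then by (S1) we have $u\rk v$ as soon as $d(u,v)\in K_{|u|}$.

\begin{lem}\label{kappa}
The relation $\kappa$ is a congruence, and $u\rk v$ implies $K_{|u|}=K_{|v|}$. This holds for every family of scales satisfying \textup{(S1)}.
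\end{lem}
\begin{proof}
Let $u\rk v$ and $s=|u|\wedge|v|$. By Lemma \ref{basic}(2), $|u|=s+k$ for some $k\le d(u,v)$. Hence $K_{|u|}=K_s$ by (S1), and likewise $K_{|v|}=K_s$. Transitivity now follows from the triangle inequality. Compatibility follows from Lemma \ref{basic}(1) and the inclusion in (S1).
\end{proof}

\begin{lem}\label{compress}
Let $g\in N_B$. If $j\colon A\to B$ and $p\colon B\to A$ satisfy $jp=1$, then there is $h\in N_A$ with $jg\rk hj$ and $gp\rk ph$.
\end{lem}
\begin{proof}
Put $r=|B|$ and $s=|A|$. Applying (S3) to $r=r+r^\infty$ gives $r^\infty\wedge\|g\|\in K_r$. Replace $g_i$ by a nearest scalar whenever $r_i$ is infinite. The new automorphism is $\kappa$-related to $g$, and it lies in $N_B$ by (S2). So we may assume that $g_i$ is a scalar whenever $r_i$ is infinite.

We may also assume that $j$ is an inclusion, say $B=A\oplus C$ with $|C|=k$. The isomorphism $A\cap Ag^{-1}\to Ag\cap A$ induced by $g$ extends to an automorphism $h$ of $A$. Indeed, where $r_i$ is finite the two parts have complements of equal size in $A_i$, and elsewhere both equal $A_i$. By (S4), $h\in N_A$.

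Choose a family of scalars $\lambda$ with $d(g,\lambda)=\|g\|$. Then
\[
d(jg,hj)\le|A:Ag^{-1}|=|Ag:A|\le k\wedge d(jg,j\lambda)\le k\wedge\|g\|,
\]
and this lies in $K_s$ by (S3). Thus $jg\rk hj$. Next, as linear maps,
\[
gp-ph=(1-pj)(g-\lambda)p+p(jg-hj)p .
\]
Since $1-pj$ vanishes on $A$, it has rank at most $k$. So each summand has rank at most $k\wedge\|g\|$, and $gp\rk ph$.
\end{proof}

\begin{lem}\label{commute}
If $u\rk v$ and $g\in N_{\im v}$, then $ug'\rk vg$ for some $g'\in N_{\im u}$.
\end{lem}
\begin{proof}
Let $A=\im u$, and let $q$ be an idempotent endomorphism of the codomain with $\im q=\im v$. Then $uq\rk vq=v$. Hence $uq\rk u$ and $uqg\rk vg$. Lemma \ref{compress}, applied to the inclusion of $Aq$ in $\im v$, gives $h\in N_{Aq}$ with $uqh\rk uqg$.

Write $A=A'\oplus C$, where $q$ maps $A'$ isomorphically onto $Aq$. As $1-q$ is the identity on $\ker(q|_A)$, we have
\[
|C|=\nul(q|_A)\le d(u,uq)\in K_{|A|}.
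\]
Transport $h$ along $q$ to $h'\in N_{A'}$, and put $g'=h'\oplus1_C$. By (S5), $g'\in N_A$. The maps $g'q$ and $qh$ agree on $A'$, and $ug'$ has the same image as $u$. Therefore
\[
d(ug',uqh)\le d(ug',ug'q)+d(ug'q,uqh)\le d(u,uq)+|C|\in K_{|A|}.
\]
It follows that $ug'\rk uqh\rk vg$.
\end{proof}

\begin{thm}\label{construct}
Put $u\rt v$ if $u\rn w\rk v$ for some $w$. Then $\theta$ is a congruence. For $a,b\in P$ it is given by
\begin{equation}\label{formula}
a\rt b\iff K_{|a|}=K_{|b|}\ \text{ and }\ d(ag,b)\in K_{|a|}\ \text{ for some } g\in N_{\im a}.
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{commute} the equivalences $\nu$ and $\kappa$ commute, so $\theta$ is an equivalence. Since $\kappa$ is a congruence, compatibility need only be checked on pairs $(u,ug)$ with $g\in N_{\im u}$.

Applying Lemma \ref{compress} to the inclusion of $\im(xu)$ in $\im u$, we get $xug\rk xuh$ with $h\in N_{\im(xu)}$. Applying it to the surjection $\im u\to\im(uy)$ induced by $y$, we get $ugy\rk uyh'$ with $h'\in N_{\im(uy)}$. Thus $xu\rt xug$ and $uy\rt ugy$. Formula \eqref{formula} follows from Lemma \ref{kappa}.
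\end{proof}

\section{The structure of all congruences on $\prod_{i\in I}Q_i$}\label{s:all}

We now attach a system to an arbitrary congruence $\theta$ on $P$. For $r\in R$, let $K_r^\theta$ be the set of all $k\in\mathcal C$ with the following property:
\begin{quote}
if $A$ is an object with $|A|\le r$, then any two morphisms $A\to X$ that agree on a part $A'\subseteq A$ with $|A:A'|\le k$ are $\theta$-related.
\end{quote}
Let $N_r^\theta=\{g\in G_r\mid g\rt1\}$, a normal subgroup of $G_r$. We first check that these definitions invert the construction of Section \ref{s:systems}.

\begin{lem}\label{unique}
If $\theta$ is defined by the system $(K_r,N_r)_{r\in R}$, then $K_r^\theta=K_r$ and $N_r^\theta=N_r$ for all $r$.
\end{lem}
\begin{proof}
For $g\in G_r$, we have $1\rt g$ exactly when $d(h,g)\in K_r$ for some $h\in N_r$. By (S2) this means that $g\in N_r$.

The inclusion $K_r\subseteq K^\theta_r$ follows from Lemma \ref{basic}(3) and (S1). Conversely, let $k\in K_r^\theta$, and take an object $A=A'\oplus C$ with $|A|=r$ and $|C|=k\wedge r$. Let $u\colon A\to X$ be the inclusion. Let $v$ agree with $u$ on $A'$ and be zero or undefined on $C$. Where $Q_i=\T_{X_i}$, let $v_i$ instead be constant on $C_i$, with value outside $C_i$ unless $C_i=X_i$. Since $n_i\ge2$ in these coordinates, $|C|\le2|A:\im v|$.

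We have $u\rt v$, so $d(ug,v)\in K_r$ for some $g\in N_A$. By Lemma \ref{basic}(2), $|A:\im v|\in K_r$. Hence $k\wedge r\in K_r$, and so $k\in K_r$.
\end{proof}

Until Theorem \ref{main}, $\theta$ is an arbitrary congruence. We write $K_r$ and $N_r$ for $K_r^\theta$ and $N_r^\theta$, and define $\kappa$ and $\nu$ from them as before. Clearly $\nu\subseteq\theta$.

\begin{lem}\label{spread}
\begin{enumerate}
\item Each $K_r$ is an $r$-scale, and $K_r\subseteq K_s$ if $s\le r$.
\item Let $A=A'\oplus C$ be an object. If any two morphisms $A\to X$ agreeing on $A'$ are $\theta$-related, then $|C|\in K_{|A|}$.
\item If $u\rt v$, then $|\im u:\im v|\in K_{|u|}$.
\item We have $\kappa\subseteq\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Only closure under sums needs an argument. Let $k,l\in K_r$, let $|A|\le r$, and let $u,v\colon A\to X$ agree on $A'$, where $|A:A'|\le k+l$. Write $A=A'\oplus C\oplus D$ with $|C|\le k$ and $|D|\le l$. Erasing first on $C$ and then on $D$ preserves $\theta$-classes, and turns $u$ and $v$ into the same morphism.

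(2) Let $B=B'\oplus D$ be an object with $|B|\le|A|$ and $|D|\le|C|$, and let $u,v\colon B\to X$ agree on $B'$. Choose bases of $A$ and $B$ adapted to the two decompositions. The basis of $B$ can be injected into that of $A$ so that $D$ goes into $C$. Indeed, if $|C_i|=|A_i|$, send all of $B_i$ into $C_i$. Otherwise send $D_i$ into $C_i$; at least $|B'_i|$ basis elements then remain, whether $|A_i|$ is finite or infinite.

Let $j\colon B\to A$ be the resulting embedding. Define $u',v'\colon A\to X$ by $ju'=u$ and $jv'=v$, erasing both on the remaining basis elements. They agree on $A'$, so $u'\rt v'$ and hence $u\rt v$.

(3) We may assume that the codomain is $X$. Put $A=\im u$ and $A'=A\cap\im v$. Choose a complement $E$ of $A$ in $X$ that contains a complement of $A'$ in $\im v$. Given $x,y\colon A\to X$ that agree on $A'$, extend them to $\bar x,\bar y\in P$ by erasing on $E$. These extensions agree on $\im v$, so
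\[
u\bar x\rt v\bar x=v\bar y\rt u\bar y .
\]
As $u$ maps onto $A$, we obtain $x\rt y$. Now apply (2).

(4) Let $u\rk v$, again with codomain $X$, and take $q$ as in Lemma \ref{basic}(4). The restriction of $q$ to $\im u$ agrees with the inclusion on a part whose complement has size at most $2d(u,v)\in K_{|u|}$. Hence $u\rt uq$. Likewise $v\rt vq=uq$.
\end{proof}

\begin{lem}\label{axioms}
Conditions \textup{(S1)}, \textup{(S2)}, \textup{(S4)} and \textup{(S5)} hold.
\end{lem}
\begin{proof}
Use the notation of Definition \ref{system}. Let $j\colon A\to B$ be the inclusion, with a retraction $p$. Condition (S2) follows from Lemma \ref{spread}(4).

Suppose that $k\in K_r$. Then $pj\rt1_B$, as these maps agree on $A$. For $h\in N_A$ we get
\[
h\oplus1\ \rt\ pj(h\oplus1)=phj\ \rt\ pj\ \rt\ 1,
\]
which is (S5). Now let $l\in K_s$, and write $A=A'\oplus D$ with $|D|=l\wedge s$. If $x,y\colon B\to X$ agree on $A'$, then $jx\rt jy$, and so $x\rt pjx\rt pjy\rt y$. By Lemma \ref{spread}(2), $(l\wedge s)+k\in K_r$. This vector is at least $l\wedge r$, so $l\in K_r$. Together with Lemma \ref{spread}(1), this proves (S1).

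Finally, let $h$ be a truncation of $g\in N_B$. Since $jg\rt j$, Lemma \ref{spread}(3) gives $|A:Ag^{-1}|=|Ag:A|\in K_s$. The maps $hj$ and $jg$ agree on $A\cap Ag^{-1}$, so $hj\rt jg\rt j$. Thus $h\in N_A$, which is (S4).
\end{proof}

\begin{lem}\label{images}
If $u\rt v$, then there are $u'\rk u$ and $v'\rk v$ with $\im u'=\im v'$. In particular, $K_{|u|}=K_{|v|}$.
\end{lem}
\begin{proof}
Let $D=\im u\cap\im v$, except that where $Q_i=\T_{X_i}$ and this intersection is empty, $D_i$ is a single point of the codomain. Let $q$ be an idempotent endomorphism of the codomain with image $D$. Then $uq$ and $vq$ both have image $D$. Moreover $d(u,uq)\le|\im u:\im v|\in K_{|u|}$ by Lemma \ref{spread}(3), so $uq\rk u$. Similarly $vq\rk v$. The last assertion follows from Lemma \ref{kappa}, which applies because (S1) holds.
\end{proof}

\begin{lem}\label{endo}
Let $f$ be an endomorphism of an object $B$ of size $r$, with $f\rt1$. Then $\nul f\in K_r$. If $r=s+k$ with $s\in R$, then $k\wedge\|f\|\in K_s$. In particular, \textup{(S3)} holds.
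\end{lem}
\begin{proof}
Let $e$ be $f$ followed by a section of the surjection $B\to\im f$. Then $e$ is idempotent, $ef=f$ and $\ker e=\ker f$. Hence $e\rt ef=f\rt1$, and Lemma \ref{spread}(3) gives $\nul f=|B:\im e|\in K_r$.

Choose $Y_i$ by Lemma \ref{displace} where $r_i\ge2$. Elsewhere $k_i\wedge s_i=0$, and we put $Y_i=0$. With $m=k\wedge s\wedge|Y|$ we have
\begin{equation}\label{estimate}
k\wedge\|f\|\wedge s\le4m+\nul f .
\end{equation}
Take $Z\subseteq Y$ of size $m$, and a complement $E$ of $Zf$ in $B$ that contains $Z$. Then $|E|\ge s$. Indeed, if $r_i$ is finite, then $|E_i|=r_i-m_i\ge s_i$. If $r_i$ is infinite, then $|E_i|+m_i=r_i$ and $|E_i|\ge m_i$ force $|E_i|=r_i$.

So there is an object $A$ of size $s$ with $Z\subseteq A\subseteq E$. Its inclusion $j$ in $B$ satisfies $jf\rt j$. Since $Zf\subseteq Af$ and $Zf\cap A=0$, Lemmas \ref{spread}(3) and \ref{images} give
\[
m\le|Af:A|\in K_{|jf|}=K_s .
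\]
As $\nul f\in K_r\subseteq K_s$ and $K_s$ is an $s$-scale, \eqref{estimate} finishes the proof.
\end{proof}

We have shown that $(K_r,N_r)_{r\in R}$ is a system. To recover $\theta$ from it, we still have to compare the kernels of related maps.

\begin{lem}\label{kernels}
If $a,b\colon X\to A$ are surjections with $a\rt b$, then $\dim\,(\ker a)b\in K_{|A|}$.
\end{lem}
\begin{proof}
If $x$ is a section of $a$, then $xb\rt1_A$, so $\nul(xb)\in K_{|A|}$ by Lemma \ref{endo}. The same holds with $a$ and $b$ interchanged. It is therefore enough to find, in each coordinate, a section $x$ of $a$ and sections $y,y'$ of $b$ such that
\begin{equation}\label{sections}
\dim\,(\ker a)b\le\nul(xb)+\nul(ya)+4\nul(y'a).
\end{equation}
We fix a coordinate and omit its index. In the linear case, lift a basis of $(\ker a)b$ to $\ker a$, and extend this lifting to a section $y$ of $b$. Then $ya$ vanishes on $(\ker a)b$, and \eqref{sections} follows.

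For sets, let $W_0\subseteq A$ consist of the values of $b$ at points where $a$ is undefined. Choose $y$ so that $ya$ is undefined on $W_0$. Then $|W_0|\le\nul(ya)$.

Call two distinct points of $A$ \emph{linked} if they are values of $b$ on a common fibre $ca^{-1}$, with $c\in A$. Let $W_1$ be the union of a maximal family of disjoint linked pairs. Choose $y'$ so that $y'a$ identifies the two points of each pair in the family. Then $|W_1|\le2\nul(y'a)$. By maximality, $b$ takes at most one value outside $W_1$ on each fibre of $a$.

Let $M$ be the set of those $c\in A$ whose fibre $ca^{-1}$ contains a point where $b$ is undefined or takes a value in $W_1$. Choose $x$ to select such a point for every $c\in M$. Then $|M|\le|W_1|+\nul(xb)$. Let $W_2$ be the set of values outside $W_1$ that $b$ takes on the fibres over $M$, so that $|W_2|\le|M|$. On every other fibre of $a$, the map $b$ is defined and constant.

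The space $\ker a$ is spanned by the points where $a$ is undefined and the differences of points in a common fibre. Hence $(\ker a)b$ lies in the span of $W_0\cup W_1\cup W_2$. This gives \eqref{sections}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $P=\prod_{i\in I}Q_i$, where $I$ is any set and each $Q_i$ is a non-trivial monoid $\T_{X_i}$, $\PT_{X_i}$ or $\In_{X_i}$ on any set, or $\End(X_i)$ on any vector space over a division ring. Every system $(K_r,N_r)_{r\in R}$ defines a congruence on $P$ by
\[
a\rt b\iff K_{|a|}=K_{|b|}\ \text{ and }\ d(ag,b)\in K_{|a|}\ \text{ for some } g\in N_{\im a},
\]
and every congruence on $P$ is defined by exactly one system. This correspondence is an order isomorphism between the congruence lattice $\con(P)$ and the set of systems, ordered by inclusion of each $K_r$ and each $N_r$.
\end{thm}
\begin{proof}
By Theorem \ref{construct} and Lemma \ref{unique}, distinct systems define distinct congruences. Let $\theta$ be any congruence. By Lemmas \ref{spread}, \ref{axioms} and \ref{endo}, the family $(K_r^\theta,N_r^\theta)_{r\in R}$ is a system, and the congruence $\theta'$ that it defines is contained in $\theta$.

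Let $a\rt b$; we show that $(a,b)\in\theta'$. By Lemma \ref{images} we may assume that $a$ and $b$ have the same image $A$, of size $r$ say, and regard them as surjections onto $A$. Choose a section $x$ of $a$ and put $f=xb$, so that $f\rt1_A$. We have $b-af=(1-ax)b$ and $\im(1-ax)=\ker a$. Hence $d(af,b)\in K_r$ by Lemma \ref{kernels}.

Define $g\in\Aut A$ as follows. If $r_i$ is infinite, $g_i$ is a scalar nearest to $f_i$. If $r_i$ is finite, restrict $f_i$ to a part that it maps isomorphically onto $\im f_i$, and extend this restriction to an automorphism $g_i$. By Lemma \ref{endo}, applied to $r=r+r^\infty$,
\[
d(f,g)\le\nul f+(r^\infty\wedge\|f\|)\in K_r .
\]
Thus $g\rk f\rt1$, and so $g\in N_A$. Also $d(ag,b)\le d(g,f)+d(af,b)\in K_r$. Therefore $(a,b)\in\theta'$, and $\theta=\theta'$.

The relations $\kappa$ and $\nu$ increase with the system, while $K_r^\theta$ and $N_r^\theta$ increase with $\theta$. So the bijection preserves order in both directions.
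\end{proof}

\begin{cor}
\begin{enumerate}
\item For any sets $X_i$, restriction is an isomorphism from $\con(\prod_i\PT_{X_i})$ onto $\con(\prod_i\In_{X_i})$.
\item Let $\mathcal U$ be a filter on $I$. The congruences of the reduced product $P/\mathcal U$ correspond to the systems in which $K_n$ contains every vector that vanishes on a member of $\mathcal U$. This applies in particular to ultraproducts.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the two monoids have the same systems and the same formula \eqref{formula}. In (2), the stated condition holds exactly when $\theta$ relates all pairs that agree on a member of $\mathcal U$. One direction follows from the definition of $K_n^\theta$, and the other from $\kappa\subseteq\theta$ and (S1).
\end{proof}

\begin{obs}\label{example}
Suppose that all $n_i$ are finite, and let $M$ be any scale. Put
\begin{align*}
K_r&=\{k\mid k\wedge r\in M\text{ and } k\wedge r\le c(n-r)\text{ for some } c\in\mathbb N\},\\
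N_r&=\{g\in G_r\mid d(g,1)\in M\}.
\end{align*}
This is a system. For (S1), use $l\wedge r\le(l\wedge s)+k$ and $n-s=(n-r)+k$. For (S4), a truncation $h$ of $g$ satisfies $d(h,1)\le|Ag:A|+d(g,1)\le2d(g,1)$. The other conditions are immediate.

Take $P=\prod_{i\ge3}\T_{\{1,\dots,i\}}$, and let $M$ consist of the bounded vectors. The resulting congruence relates $1$ to every family $g$ of transpositions. In each single factor, the congruence generated by $(1,g_i)$ identifies all singular maps. In $P$, however, two families of singular maps are related only if their distance is bounded. Thus the collapse of the lower ideals, on which the finite theory rests, fails in infinite products. Condition (S3) takes its place.
\end{obs}

\section{Products of finitely many transformation and matrix monoids}\label{s:finite}

In this section $I$ and all $n_i$ are finite, and $e_i$ denotes the $i$th unit vector. A scale then records only which coordinates are collapsed, and it suffices to compare adjacent ranks.

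\begin{thm}\label{finite}
The congruences on $P$ correspond bijectively to the families $(J_r,H_r)_{r\in R}$, where
\[
\{i\mid r_i=0\}\subseteq J_r\subseteq I,\qquad H_r\unlhd\prod_{i\notin J_r}G_{i,r_i},
\]
such that, whenever $r$ and $s=r-e_i$ lie in $R$, we have $J_r\subseteq J_s$ and the following hold.
\begin{enumerate}
\item If $i\in J_r$, then $J_r=J_s$ and $H_r=H_s$.
\item If $i\in J_s\setminus J_r$, then deleting the coordinates in $J_s$ maps $H_r$ into $H_s$.
\item If $i\notin J_s$, then the $i$th component of every element of $H_r$ is a scalar. Reading this scalar in degree $s_i$ and deleting the coordinates in $J_s$ maps $H_r$ into $H_s$.
\end{enumerate}
Two elements $a,b\in P$ are related if and only if $J_{|a|}=J_{|b|}$ and there is $g\in H_{|a|}$, acting on the images of the $a_i$, with $b_i=a_ig_i$ for all $i\notin J_{|a|}$.
\end{thm}
\begin{proof}
The $r$-scales are exactly the sets of all vectors supported in some $J_r\supseteq\{i\mid r_i=0\}$. Condition (S2) says that $N_r$ is the full preimage in $G_r$ of some $H_r$. Formula \eqref{formula} then takes the stated form. A truncation leaves a component unchanged if its degree is unchanged, and takes a scalar component to the same scalar. So for $k=e_i$, the remaining conditions on a system say precisely that $J_r\subseteq J_s$ and (1)--(3) hold.

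Conversely, assume these rules and let $r=s+k$ with $r,s\in R$. Descend from $r$ to $s$ by unit steps. This gives $J_r\subseteq J_s$. If $k$ is supported in $J_r$, then (1) applies at each step, and we obtain (S1) and (S5).

Now let $g\in N_r$. If $k_i>0$ and $i\notin J_s$, then $i\notin J_{r-e_i}$, so $g_i$ is a scalar by (3). This is (S3). It also shows that, outside $J_s$, every truncation of $g$ has the components of $g$, with scalars read in the lower degree where necessary. Applying (1)--(3) along the descent shows that this tuple lies in $H_s$. This is (S4), and Theorem \ref{main} completes the proof.
\end{proof}

For two transformation monoids, $J_r$ records the components that have type $F$ in the terminology of \cite{ABG}, except that we also include all coordinates of rank $0$. The group $H_r$ plays the role of the normal subgroup associated there with a dlock.

\section*{Appendix}

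We describe the normal subgroups that occur in a system when all the division rings are fields. As in the proof of Lemma \ref{compress}, $N_r$ is generated by the elements $g$ with $d(g,1)\in K_r$, together with those of its elements that are scalar wherever $r_i$ is infinite. Regarding the scalars as a group of degree $1$, we are left with the normal subgroups of a product $G=\prod_{i\in I}G_i$ of symmetric and general linear groups of finite degree.

For ultraproducts of symmetric and alternating groups, descriptions by support size are due to Allsup and Kaye \cite{AK} and to Ellis, Hachtman, Schneider and Thomas \cite{EHST}. For finite classical groups see \cite{ST,SchT}. The result below is of the same kind, stated in the sandwich form familiar from Bass \cite{Bass}. We include a proof to cover arbitrary fields and small degrees.

Enlarge $\mathbb N$ to $\Lambda=\{0<\varepsilon<1<2<\cdots\}$, with $\varepsilon+t=\max(\varepsilon,t)$. Scales in $\Lambda^I$ are defined as before. For $g\in G_i$, put $w(g)=\varepsilon$ if $g$ is a non-identity element of the normal Klein group in $G_i=S_4$, or of the normal quaternion group in $G_i=\gl(2,3)$. Otherwise put $w(g)=d(g,1)$. Let $\ell(g)$ be the minimum of $w(gz)$ over the centre of $G_i$. For a scale $L\subseteq\Lambda^I$ define
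\[
E(L)=\Bigl\{h\in\prod_i[G_i,G_i]\Bigm| w(h)\in L\Bigr\},\qquad C(L)=\{g\in G\mid\ell(g)\in L\}.
\]

\begin{thmA}
The sets $E(L)\subseteq C(L)$ are normal subgroups of $G$, and $C(L)/E(L)$ is central in $G/E(L)$. A subgroup $N$ of $G$ is normal if and only if $E(L)\subseteq N\subseteq C(L)$ for some scale $L$.
\end{thmA}
\begin{proof}
The function $w$ is invariant under inversion and conjugation, and $w(gh)\le3(w(g)+w(h))$. Hence $w([g,x])\le6\ell(g)$, where $[g,x]=g^{-1}x^{-1}gx$. This proves the first assertion and the sufficiency in the second. For necessity we use the following.

\smallskip
\emph{Claim. If $g\in G_i$, $h\in[G_i,G_i]$ and $w(h)\le m\ell(g)$ with $m\in\mathbb N$, then $h$ is a product of conjugates of elements $[g,x]^{\pm1}$, whose number is bounded in terms of $m$ alone.}
\smallskip

Given a normal subgroup $N$, let $L$ be the scale generated by $\ell(N)$, so that $N\subseteq C(L)$. If $h\in E(L)$, then $w(h)\le\ell(g^{(1)})+\dots+\ell(g^{(m)})$ for some $g^{(t)}\in N$. Partition $I$ according to which summand is largest. This writes $h=h^{(1)}\cdots h^{(m)}$ with $h^{(t)}\in E(L)$ and $w(h^{(t)})\le m\ell(g^{(t)})$. Apply the claim in every coordinate, padding with trivial commutators so that the exponents match. We obtain $h^{(t)}\in N$ for each $t$, and so $E(L)\subseteq N$.

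It remains to prove the claim, and we may assume that $g$ is not central. In a symmetric group, in $\gl(2,2)$ and in $\gl(2,3)$, the normal subgroup generated by the $[g,x]$ is the Klein or quaternion group if $\ell(g)=\varepsilon$, and the derived subgroup otherwise. This settles any finite list of these groups. So we may assume that $G_i$ is $S_r$ with $r\ge5$, or $\gl(r,F)$ with $r\ge2$ and different from the two groups just named. Then $w(h)=d(h,1)$ and $\ell(g)=\|g\|$. Lemma \ref{displace} gives $Y$ with $Y\cap Yg=0$ and $\|g\|\le4|Y|$.

\emph{Symmetric groups.} The permutation $h$ moves at most $2m\|g\|$ points. If $|Y|=1$, then $g$ and $h$ lie in a symmetric group of degree between $5$ and $8+8m$, a case already settled. Otherwise put $t=\lfloor|Y|/2\rfloor\ge\|g\|/12$, and let $x$ be a product of $t$ disjoint transpositions in $Y$. Then $[g,x]$ is a product of $2t$ disjoint transpositions. Every even involution with at most $2t$ transpositions is a product of two conjugates of $[g,x]$, as one sees inside a product of $t$ Klein groups.

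Write $h$ as a product of two permutations of order at most $2$ with support inside that of $h$. If both are odd, split a transposition off each. The product of these two transpositions is a product of at most two double transpositions, because $r\ge5$. So $h$ is a product of at most four even involutions, each with at most $12mt$ transpositions. The claim follows.

\emph{Linear groups.} Call $1+u$ a \emph{shear} of rank $t$ if $u^2=0$ and $\rank u=t$. Shears of equal rank are conjugate. We first find a shear of some rank $t\ge\|g\|/8$ of the form $[g,x]$ or $[[g,x],y]$.

If $r\ge4$, shrink $Y$ so that $\|g\|/8\le|Y|\le r/4$. Choose $u$ with image $Y$ that vanishes on $Y+Yg+Yg^{-1}$, and put $u'=g^{-1}ug$. Both $u$ and $u'$ map into $Y\oplus Yg$ and vanish on it. So $[g,1+u]=1+u-u'$ is a shear, of rank at least $|Y|$.

If $r=3$, then $|Y|=1$, and we take $u$ with image $Y$ and kernel $Y+Yg$. Now $u'u=0$, so $[g,1+u]=1+u-u'$ is a non-identity unipotent. In a unitriangular group containing it, either it or one of its commutators is a non-identity central element, hence a shear of rank $1$.

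If $r=2$, choose $\alpha\in F\setminus\{0,\pm1\}$, and let $x$ act as $\alpha$ on $Y$ and as $1$ on $Yg$. Then $[g,x]$ has the distinct eigenvalues $\alpha^{\pm1}$, and its commutator with a suitable shear is a shear of rank $1$.

A $t\times t$ matrix of rank less than $t$ is equivalent to a nilpotent matrix, and so is a difference of two invertible matrices. Therefore a shear of rank less than $t$ is a product of two shears of rank $t$. It is now enough to write $h$ as a product of six shears of rank at most $m\|g\|\le8mt$.

We have $h=h_0\oplus1$ with $h_0\in\SL(q,F)$ and $q\le2d(h,1)$. Indeed, let $h_0$ act on the sum of $\im(h-1)$ and a complement of $\ker(h-1)$. By Sourour's theorem \cite{Sourour}, a non-scalar matrix of determinant $1$ over a field is a product of two unipotent matrices. Hence $h_0$ is a product of three unipotent matrices in every case. Finally, a unipotent Jordan block is similar to the product of the two shears formed from its odd and its even superdiagonal entries. So each of the three factors is a product of two shears, of rank at most $q/2\le m\|g\|$.
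\end{proof}

\section{Problems}\label{s:problems}

Theorem \ref{main} holds over all division rings, but Theorem A assumes that they are commutative.

\begin{prob}
Describe the normal subgroups of an arbitrary product of groups $\gl(r_i,F_i)$ over division rings, in terms of the normal subgroups of $\prod_iF_i^*$.
\end{prob}

Products of two partition monoids were proposed for study in \cite{ABG}. The congruences of one infinite partition monoid already involve several distances \cite{ERinf}, so one scale for each rank should not be expected to suffice.

\begin{prob}
Find the analogue of Theorem \ref{main} for arbitrary products of partition monoids.
\end{prob}

\end{document}
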